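\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\DD{{\mathbb D}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cV{{\mathcal V}}
\newcommand\cU{{\mathcal U}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\sT{{\mathsf T}}
\newcommand\OU{{\mathrm{OU}}}
\newcommand\bx{\bar\xi}
\newcommand\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short derivation of coupled SPDEs]{Normal modes and a short derivation of coupled SPDEs with a KPZ flavor}
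\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmed, Bernardin, Gon\c calves and Simon determined the joint equilibrium fluctuations of the two conserved quantities of a Hamiltonian chain with exponential potential and exchange noise. We give a short proof of their theorem. A linear change of variables reduces all its regimes to a single limit, made of independent scalar Ornstein--Uhlenbeck processes. The only nonlinear term is bounded by running the Poisson clocks forward and backward in time. The same bound gives their stochastic Burgers limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stochastic Burgers equation (SBE)
\begin{equation}\label{eq:sbe}
d\cY_t=A\,\Delta\cY_t\,dt+B\,\nabla(\cY_t^2)\,dt+\sqrt{2C}\,\nabla d\mathcal B_t
\end{equation}
is the space derivative of the Kardar--Parisi--Zhang equation. It governs the equilibrium fluctuations of many weakly asymmetric systems with one conservation law \cite{GJ,GP}. With several conservation laws one expects a system of equations. Ahmed, Bernardin, Gon\c calves and Simon \cite{ABGS} derived such systems for the chain of Bernardin and Stoltz \cite{BS} with exponential potential. Their main theorem describes the joint fluctuations of the two conserved quantities. As the asymmetry grows, the limit is first an Ornstein--Uhlenbeck (OU) process, then an OU process with time dependent coupling, and then the solution of a transport equation. Their second theorem follows one of the two fields for longer times, up to the appearance of \eqref{eq:sbe}.

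Besides a martingale central limit theorem, the proof of the main theorem in \cite{ABGS} uses:
\begin{itemize}
\item a bound on the quadratic part of the current, which is taken from \cite{BG} and is proved there by duality and resolvent estimates;
\item tightness, obtained from moduli of continuity;
\item an identification of the limit points in each regime, and uniqueness for a coupled martingale problem with time dependent coefficients.
\end{itemize}
The Burgers limit needs in addition a second-order Boltzmann--Gibbs principle. It is known from \cite{FGS,GJS} that this principle and the bound of \cite{BG} can both be obtained from variational $H_{-1}$ estimates and a multiscale analysis. Later work on the chain \cite{GH,BDGS} keeps the scheme of tightness, identification and uniqueness.

Our aim is to prove both theorems of \cite{ABGS} by a shorter route, based on two observations. The first is that the coupling is only an effect of the coordinates. In the normal modes of the chain, the linear drift and the covariance of the noise are both diagonal. Each Fourier coefficient is then an explicit continuous function of its initial value, a martingale and a small error. One application of the continuous mapping theorem covers every regime of the main theorem, and no limit points have to be extracted. The second observation is that a function which changes sign under an exchange takes opposite values just before and just after it. Its time integral is therefore the sum of a forward and a backward Poisson integral, and is bounded by It\^o's isometry. This replaces the resolvent estimates, the $H_{-1}$ norms and the multiscale analysis.

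The proof of the main theorem uses only textbook results. For the Burgers limit we also use the uniqueness of energy solutions \cite{GP}, as \cite{ABGS} does.

These ideas have precedents. The normal modes of the chain come from the nonlinear fluctuating hydrodynamics of Spohn and Stoltz \cite{SS}, and Gon\c calves and Hayashi \cite{GH} work with the corresponding fields at high temperature. Forward and backward martingales are due to Lyons and Zheng \cite{LZ}; see \cite{CFKZ} for processes with jumps and \cite{GuJ} for the SBE. Lemma~\ref{lem:odd} below is a case of the Kipnis--Varadhan inequality \cite{KV,KLO} in which both martingales are explicit. The telescoping in Lemma~\ref{lem:move} is a variant of the decompositions in \cite{FGS,GJS}; see also \cite{JM}.

\subsection*{Outline of the paper}
Sections \ref{sec:model} and \ref{sec:spde} describe the chain and the limiting equations, and diagonalize both. The results are stated in Section~\ref{sec:results}. They are proved in Section~\ref{sec:proof} from two propositions, one on the martingales (Section~\ref{sec:mart}) and one on the quadratic term (Section~\ref{sec:quad}).

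\subsection*{Notations}
We fix a time horizon $T>0$. The constant implicit in $\lesssim$ depends only on $T$ and on the parameters of the model. Let $\TT=\RR/\ZZ$ and $\TT_n=\ZZ/n\ZZ$, with $n\ge3$. Test functions are smooth and real, and $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle_0$ refer to $L^2(\TT)$. We set $\sT_df=f(\cdot+d)$ and
\[
\nabla_n=n(\sT_{1/n}-1),\qquad D_n=\tfrac n2(\sT_{1/n}-\sT_{-1/n}),\qquad \Delta_n=n^2(\sT_{1/n}+\sT_{-1/n}-2).
\]
The real Fourier basis is $h_0=1$, $h_z(u)=\sqrt2\cos(2\pi zu)$ for $z>0$ and $h_z(u)=\sqrt2\sin(2\pi zu)$ for $z<0$. Thus $\Delta h_z=-\omega_zh_z$ with $\omega_z=4\pi^2z^2$.

\section{The model}\label{sec:model}

Fix $b,\gamma>0$, $\alpha\in\RR$, $\kappa\ge0$ and $0<a\le2$. For $\eta\in\RR^{\TT_n}$ put $\xi_x=e^{-b\eta_x}$. Let $(N^x)_{x\in\TT_n}$ be independent Poisson clocks of rate $\gamma n^a$, and put $\tilde N^x_t=N^x_t-\gamma n^at$. When $N^x$ rings, $\eta$ is replaced by the configuration $\eta^{x,x+1}$ in which $\eta_x$ and $\eta_{x+1}$ are exchanged. Between rings,
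\begin{equation}\label{eq:flow}
\dot\eta_x=-\alpha b\,n^{a-\kappa}(\xi_{x+1}-\xi_{x-1}),
\quad\text{that is,}\quad
\dot\xi_x=\alpha b^2n^{a-\kappa}\,\xi_x(\xi_{x+1}-\xi_{x-1}).
\end{equation}
This is the process of \cite{ABGS}, with asymmetry $\alpha n^{-\kappa}$ and with time already accelerated by $n^a$. The flow conserves $\sum_x\eta_x$ and $\sum_x\xi_x$. It exists for all times, because the energy $\sum_x(\xi_x-1+b\eta_x)$ has compact sublevel sets. As it is divergence free, it preserves the product probability measure
\[
\mu(d\eta)\propto\prod_{x\in\TT_n}e^{-\beta\xi_x-\lambda\eta_x}\,d\eta_x,\qquad \beta,\lambda>0.
\]
We take $\eta(0)$ with law $\mu$, independent of the clocks.

\begin{lemma}\label{lem:rev}
The process is stationary. For fixed $t$, the process $\hat\eta(s)=\eta((t-s)-)$, $s\in[0,t]$, is the equilibrium chain with parameter $-\alpha$ driven by the reversed clocks.
\end{lemma}

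\begin{proof}
Given the clocks, the map $\eta(0)\mapsto\eta(t)$ is a composition of flows and exchanges, which are $\mu$-preserving bijections. So $\eta(t)$ has law $\mu$ and is independent of the clocks. The reversed clocks are again Poisson processes, each exchange is its own inverse, and reversing the flow changes the sign of $\alpha$.
\end{proof}

Write $\langle\cdot\rangle$ for the $\mu$-average. Stationarity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\EE\sup_{r\le t}\Big|\int_0^rG(s,\eta(s))\,ds\Big|^2\le t\int_0^t\langle G(s,\cdot)^2\rangle\,ds.
\end{equation}
The variables $\xi_x$ and $\eta_x$ have moments of all orders. Let $\bx_x$ and $\bar\eta_x$ be their centered versions, and set
\[
\rho=\langle\xi_x\rangle,\quad \tau^2=\langle\bx_x^2\rangle,\quad \sigma^2=\langle\bar\eta_x^2\rangle,\quad \delta=\langle\bx_x\bar\eta_x\rangle,\quad c=2\alpha b^2\rho,\quad c_n=c\,n^{a-\kappa-1}.
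\]
The \emph{normal modes} are $\bx_x$ and
\[
\zeta_x=\bar\eta_x+m\bx_x,\qquad m=\frac1{b\rho}.
\]
Integration by parts gives $\langle F'(\eta_x)\rangle=-\beta b\langle F(\eta_x)\bx_x\rangle$. Applied to $\eta_x$ and to $\xi_x$, this yields $\delta=-1/(\beta b)$ and $\tau^2=\rho/\beta$. Hence
\begin{equation}\label{eq:orth}
\delta=-m\tau^2,\qquad \langle\bx_x\zeta_x\rangle=0,\qquad \chi:=\langle\zeta_x^2\rangle=\sigma^2-m^2\tau^2.
\end{equation}
Now write $\xi_x=\rho+\bx_x$ in \eqref{eq:flow}. Between rings, both modes solve
\begin{equation}\label{eq:modes}
\dot p_x=\frac{nv_n}2(p_{x+1}-p_{x-1})+Bn^{a-\kappa}(w_x-w_{x-1}),\qquad w_x:=\bx_x\bx_{x+1},
\end{equation}
where
\begin{equation}\label{eq:two}
(p,v_n,B)=(\bx,\,c_n,\,\alpha b^2)\qquad\text{or}\qquad(p,v_n,B)=(\zeta,\,0,\,\alpha b/\rho).
\end{equation}

\section{Stochastic partial differential equations}\label{sec:spde}

\subsection{The Ornstein--Uhlenbeck equation}
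The \emph{stationary OU process} with diffusivity $\nu\ge0$ and variance $q$ is the distribution-valued process $X$ whose Fourier coefficients solve
\begin{equation}\label{eq:ou}
dX_t(h_z)=-\nu\omega_zX_t(h_z)\,dt+\sqrt{2\nu q\omega_z}\,dW^z_t,\qquad z\in\ZZ.
\end{equation}
Here the $X_0(h_z)$ are centered Gaussian variables of variance $q$, the $W^z$ are standard Brownian motions, and all of these are independent. For $\nu=0$ this is a white noise that is constant in time.

\subsection{The coupled equations}
One definition covers all the linear systems of \cite[Sections 3.1--3.2]{ABGS} that occur as limits.

\begin{definition}\label{def:ou}
Let $\nu\ge0$ and $v,\theta\in\RR$, and put $P=\partial_s+\nu\Delta$. A continuous distribution-valued pair $\cZ=(\cY,\cV)$ \emph{solves} $\OU(\nu,v,\theta)$ if:
\begin{enumerate}[i)]
\item $\cZ_0$ is a white noise with covariance matrix $\left(\begin{smallmatrix}\tau^2&\delta\\ \delta&\sigma^2\end{smallmatrix}\right)$;
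\item for all test functions $f_s,g_s$ which are $C^1$ in time,
\begin{equation}\label{eq:mp}
\cY_t(f_t)+\cV_t(g_t)-\int_0^t\big\{\cY_s(Pf_s)+\cV_s(Pg_s)-\theta\,\cY_s(\nabla\sT_{-vs}g_s)\big\}\,ds
\end{equation}
is a martingale in the filtration of $\cZ$, with quadratic variation
\begin{equation}\label{eq:qv}
2\nu\int_0^t\big\{\tau^2\|\nabla f_s\|_0^2+2\delta\langle\sT_{vs}\nabla f_s,\nabla g_s\rangle_0+\sigma^2\|\nabla g_s\|_0^2\big\}\,ds.
\end{equation}
\end{enumerate}
\end{definition}

The drift operator is $\left(\begin{smallmatrix}\nu\Delta&0\\ \theta\nabla\sT_{vt}&\nu\Delta\end{smallmatrix}\right)$. In the terminology of \cite{ABGS}, $\OU(\gamma,0,0)$ is the two-dimensional OU equation, $\OU(\gamma,c,\theta)$ is the drifted OU equation, and $\OU(0,c,\theta)$ is the trivial transport equation.

\begin{proposition}\label{prop:diag}
The pair $(\cY,\cV)$ solves $\OU(\nu,v,-mv)$ if and only if $\cY$ and
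\[
\cU_t(g):=\cV_t(g)+m\,\cY_t(\sT_{-vt}g)
\]
are independent stationary OU processes with diffusivity $\nu$ and variances $\tau^2$ and $\chi$. In particular the solution is unique in law.
\end{proposition}

\begin{proof}
By \eqref{eq:orth}, condition i) says that $\cY_0$ and $\cU_0$ are independent white noises with these variances. Put $\tilde f_s=f_s-m\sT_{-vs}g_s$, so that $\cY_s(f_s)+\cV_s(g_s)=\cY_s(\tilde f_s)+\cU_s(g_s)$. Since $P\tilde f_s=Pf_s-m\sT_{-vs}Pg_s+mv\nabla\sT_{-vs}g_s$, the integrand in \eqref{eq:mp} is $\cY_s(P\tilde f_s)+\cU_s(Pg_s)$. By \eqref{eq:orth}, the integrand in \eqref{eq:qv} is $\tau^2\|\nabla\tilde f_s\|_0^2+\chi\|\nabla g_s\|_0^2$. Taking for $\tilde f$ and $g$ trigonometric polynomials independent of time, L\'evy's theorem gives two independent systems \eqref{eq:ou}. Conversely, ii) follows from \eqref{eq:ou} by the product rule and summation over $z$.
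\end{proof}

\subsection{The stochastic Burgers equation}
This subsection is needed only for Theorem~\ref{thm:sbe}. Put $\iota_\eps=\eps^{-1}\mathbf 1_{(0,\eps]}$ and
\[
\cQ_{s,t}(\cY,\phi;f)=\int_s^t\!\!\int_\TT\cY_r(\sT_{-u}\phi)^2\,\nabla f(u)\,du\,dr.
\]
Suppose that each $\cY_r$ is a white noise of variance $q$. Factoring the difference of squares gives
\begin{equation}\label{eq:L1}
\EE\big|\cQ_{s,t}(\cY,\phi;f)-\cQ_{s,t}(\cY,\tilde\phi;f)\big|\le qT\,\|\nabla f\|_0\,\|\phi-\tilde\phi\|_0\,\|\phi+\tilde\phi\|_0,
\end{equation}
so the definition extends from smooth $\phi$ to $\phi\in L^2(\TT)$.

\begin{definition}[\cite{GJ,GuJ}]\label{def:sbe}
A continuous distribution-valued process $\cY$ is a \emph{stationary energy solution} of \eqref{eq:sbe} if, for every horizon $T$:
\begin{enumerate}[i)]
\item each $\cY_t$ is a white noise of variance $C/A$;
\item there is a continuous distribution-valued process $Q$ with $Q_0=0$ such that each $Q(f)$ has zero quadratic variation and, for $0<\eps<1$ and $s\le t\le T$,
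\begin{equation}\label{eq:energy}
\EE\big|Q_t(f)-Q_s(f)-\cQ_{s,t}(\cY,\iota_\eps;f)\big|^2\lesssim\eps(t-s)\|\nabla f\|_0^2;
\end{equation}
\item $\cY_t(f)-\cY_0(f)-A\int_0^t\cY_s(\Delta f)\,ds+BQ_t(f)$ is a martingale in the filtration of $\cY$, with quadratic variation $2Ct\|\nabla f\|_0^2$;
\item $(\cY_{T-t})_{t\le T}$ has the same three properties, with $-B$ in place of $B$.
\end{enumerate}
\end{definition}

By the triangle inequality, \eqref{eq:energy} implies the energy estimate of \cite[Section 3.3]{ABGS}. Gubinelli and Perkowski proved that \emph{stationary energy solutions are unique in law}; see \cite[Theorem 2.4]{GP}, and \cite[Section 2.3]{GP} for the torus.\footnote{The mass $\cY_t(1)$ is conserved. Conditioning on it and changing frame reduces to the case of zero mass.}

\section{Statement of results}\label{sec:results}

\subsection{Topological setting}
Fix $k>5/2$, and let $\HH_{-k}$ be the Hilbert space of distributions with norm given by $\|X\|_{-k}^2=\sum_z(1+\omega_z)^{-k}X(h_z)^2$. Convergence of fields means convergence in law in the Skorokhod space $\DD([0,T],\HH_{-k}^d)$, where $d$ is the number of components. All our limits are continuous. By Skorokhod's representation theorem the convergence can therefore be realized uniformly in time, and so also in the uniform weak topology of \cite{ABGS}.

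\subsection{Fluctuation fields}
Let
\[
\cY^n_t(f)=\frac1{\sqrt n}\sum_{x\in\TT_n}f\big(\tfrac xn+c_nt\big)\bx_x(t),\qquad
\cV^n_t(f)=\frac1{\sqrt n}\sum_{x\in\TT_n}f\big(\tfrac xn\big)\bar\eta_x(t).
\]
The following is the main theorem of \cite{ABGS}.

\begin{theorem}\label{thm:main}
The pair $\cZ^n=(\cY^n,\cV^n)$ converges to the solution of
\begin{itemize}
\item $\OU(\gamma,0,0)$, if $\kappa>1$ and $a=2$;
\item $\OU(\gamma,c,-2\alpha b)$, if $\kappa=1$ and $a=2$;
\item $\OU(0,c,-2\alpha b)$, if $0\le\kappa<1$ and $a=\kappa+1$;
\item $\OU(0,0,0)$, which is constant in time, if $a<\min(2,\kappa+1)$.
\end{itemize}
\end{theorem}

We deduce it from a statement without cases, valid in a larger range. It concerns the field of the second normal mode,
\begin{equation}\label{eq:U}
\cU^n_t(f)=\frac1{\sqrt n}\sum_{x\in\TT_n}f\big(\tfrac xn\big)\zeta_x(t)=\cV^n_t(f)+m\,\cY^n_t(\sT_{-c_nt}f).
\end{equation}
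From now on $\nu=\gamma$ if $a=2$, and $\nu=0$ if $a<2$.

\begin{theorem}\label{thm:modes}
If $a\le2$ and $a<\frac43(\kappa+1)$, then $(\cY^n,\cU^n)$ converges to a pair of independent stationary OU processes with diffusivity $\nu$ and variances $\tau^2$ and $\chi$.
\end{theorem}

The first component gives the first two cases of \cite[Theorem 2]{ABGS}. The next theorem is the remaining case.

\begin{theorem}\label{thm:sbe}
If $a=2$ and $\kappa=\frac12$, then $\cY^n$ converges to the stationary energy solution of \eqref{eq:sbe} with $A=\gamma$, $B=\alpha b^2$ and $C=\gamma\tau^2$.
\end{theorem}

\begin{remark}
We have corrected three misprints in the arXiv version of \cite{ABGS}. First, its Theorem~1 has $\theta=0$ for $\kappa=1$, although the drift is present in the martingale decomposition of its Section~5.1. That value is impossible when $\alpha\ne0$. It would give $\EE[\cV_t(h_1)\cV_0(h_1)]=\sigma^2e^{-\gamma\omega_1t}$, whereas Theorem~\ref{thm:modes} gives $(\chi+m^2\tau^2\cos2\pi ct)e^{-\gamma\omega_1t}$. Second, the transport equation displayed in its Remark~2 has the opposite sign of $\theta$ to its drift operator; we follow the operator. Third, the constant $\gamma\tau$ in its Theorem~2 should be $\gamma\tau^2$, since $\cY_0$ has variance $\tau^2$.
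\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

In the rest of the paper $a\le\min\big(2,\frac43(\kappa+1)\big)$. We treat the two modes together. With $(p,v_n,B)$ as in \eqref{eq:two}, the field
\[
X^n_t(f)=n^{-1/2}\sum_xf\big(\tfrac xn+v_nt\big)p_x(t)
\]
is $\cY^n$ or $\cU^n$. Given $f$, put $\psi_x(s)=(\nabla_nf)(\frac xn+v_ns)$. These numbers are the averages of $\nabla f$ over $n$ equal cells which partition $\TT$, so
\begin{equation}\label{eq:psi}
\sum_x\psi_x(s)=0,\qquad\sum_x\psi_x(s)^2\le n\|\nabla f\|_0^2.
\end{equation}

\subsection{The equation for a normal mode}\label{sec:eq}
A ring of $N^x$ changes $X^n(f)$ by $-n^{-3/2}\psi_x(p_{x+1}-p_x)$, and between rings \eqref{eq:modes} holds. Compensating the jumps and summing by parts, we obtain
\begin{equation}\label{eq:dec}
X^n_t(f)=X^n_0(f)+\nu\int_0^tX^n_s(\Delta f)\,ds+M^n_t(f)-BQ^n_t(f)+R^n_t(f),
\end{equation}
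where
\begin{align*}
M^n_t(f)&=-n^{-3/2}\sum_x\int_0^t\psi_x(s)\,(p_{x+1}-p_x)(s-)\,d\tilde N^x_s,\\
Q^n_t(f)&=n^{a-\kappa-3/2}\int_0^t\sum_x\psi_x(s)\,w_x(s)\,ds,\\
R^n_t(f)&=\int_0^tX^n_s(e_nf)\,ds,\qquad e_nf=(\gamma n^{a-2}\Delta_n-\nu\Delta)f+v_n(\nabla-D_n)f.
\end{align*}
We have $\|(\nabla-D_n)f\|_\infty\le\|\Delta f\|_\infty/n$ and $|v_n|/n\lesssim n^{a-\kappa-2}\to0$. Hence $\|e_nf\|_\infty\lesssim\|\Delta f\|_\infty$ and $\|e_nf\|_\infty\to0$. By \eqref{eq:CS},
\begin{equation}\label{eq:R}
\EE\sup_{t\le T}R^n_t(f)^2\lesssim\|\Delta f\|_\infty^2,\qquad \lim_{n\to\infty}\EE\sup_{t\le T}R^n_t(f)^2=0.
\end{equation}
The next two propositions are proved in Sections \ref{sec:mart} and \ref{sec:quad}.

\begin{proposition}\label{prop:M}
We have $\EE\sup_{t\le T}M^n_t(f)^2\lesssim\|\nabla f\|_0^2$. Jointly for both modes and finitely many test functions, $(X^n_0(f),M^n(f))$ converges in law to $(X_0(f),M(f))$. Here $X_0$ is a white noise of variance $\langle p_0^2\rangle$, and $M$ is a continuous centered Gaussian process with
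\[
\EE[M_t(f)M_s(g)]=2\nu\langle p_0^2\rangle\,(s\wedge t)\,\langle\nabla f,\nabla g\rangle_0.
\]
The two initial fields and the two limiting martingales are mutually independent.
\end{proposition}

\begin{proposition}\label{prop:Q}
Let $0\le s<t\le T$.
\begin{enumerate}[\rm(a)]
\item For both modes,
\[
\EE\sup_{s\le r\le t}|Q^n_r(f)-Q^n_s(f)|^2\lesssim n^{\frac32a-2(\kappa+1)}(t-s)^{3/2}\|\nabla f\|_0^2.
\]
\item If $a=2$, $\kappa=\frac12$, $X^n=\cY^n$, $0<\eps<1$ and $\ell=\lfloor\eps n\rfloor$, then
\[
\limsup_{n\to\infty}\EE\big|Q^n_t(f)-Q^n_s(f)-\cQ_{s,t}(\cY^n,\iota_{\ell/n};f)\big|^2\lesssim\eps(t-s)\|\nabla f\|_0^2.
\]
\end{enumerate}
\end{proposition}

For $f=h_z$, equation \eqref{eq:dec} is a scalar linear equation. Its solution is
\begin{equation}\label{eq:duhamel}
X^n_t(h_z)=F_t-\nu\omega_z\int_0^te^{-\nu\omega_z(t-s)}F_s\,ds,\qquad F=(X^n_0+M^n-BQ^n+R^n)(h_z).
\end{equation}
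The map $F\mapsto X^n(h_z)$ does not depend on $n$, is continuous on $\DD([0,T],\RR)$, and at most doubles the supremum norm. So \eqref{eq:R} and the two propositions give $\EE\sup_{t\le T}X^n_t(h_z)^2\lesssim1+z^4$. Since $k>5/2$,
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\ \sup_n\sum_{|z|>K}(1+\omega_z)^{-k}\,\EE\sup_{t\le T}X^n_t(h_z)^2=0.
\end{equation}
The same holds for $M^n$ and $Q^n$ and, by Fatou's lemma, for limits in law of their coefficients. By truncation of the Fourier series \cite[Theorem 3.2]{Bil}, these fields converge jointly to continuous limits as soon as every finite family of their Fourier coefficients does.

\subsection{Convergence of the \texorpdfstring{$\cZ$}{Z} field}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Since $a<\frac43(\kappa+1)$, Proposition~\ref{prop:Q}(a) and \eqref{eq:R} show that $Q^n(h_z)$ and $R^n(h_z)$ tend to $0$ in probability, uniformly on $[0,T]$. By Proposition~\ref{prop:M} and the continuity of \eqref{eq:duhamel}, any finite family of Fourier coefficients of $(\cY^n,\cU^n)$ converges in law to independent solutions of \eqref{eq:ou}. We conclude by \eqref{eq:tail}.
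\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all four cases $a\le\kappa+1$, so Theorem~\ref{thm:modes} applies. Moreover $c_n\to v$, where $v=c$ if $a=\kappa+1$ and $v=0$ otherwise. Translation is jointly continuous on $\RR\times\HH_{-k}$. Hence, by \eqref{eq:U}, $\cZ^n$ converges to $(\cY,\cV)$ with $\cV_t(f)=\cU_t(f)-m\cY_t(\sT_{-vt}f)$. By Proposition~\ref{prop:diag} this pair is the solution of $\OU(\nu,v,-mv)$. Finally, $mc=2\alpha b$.
\end{proof}

\subsection{The Burgers limit for the \texorpdfstring{$\cY$}{Y} field}

\begin{proof}[Proof of Theorem \ref{thm:sbe}]
The exponent of $n$ in Proposition~\ref{prop:Q}(a) is now zero. By Kolmogorov's criterion, each sequence $Q^n(h_z)$ is tight in $C([0,T],\RR)$. So every subsequence has a further subsequence along which the Fourier coefficients of $(\cY^n_0,M^n,Q^n)$ converge jointly. By a diagonal extraction this holds for all horizons at once. By Section~\ref{sec:eq}, $(\cY^n,M^n,Q^n)$ then converges to a continuous triple $(\cY,M,Q)$ with
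\[
M_t(f)=\cY_t(f)-\cY_0(f)-\gamma\int_0^t\cY_s(\Delta f)\,ds+\alpha b^2Q_t(f).
\]
By uniqueness, it suffices to check Definition~\ref{def:sbe} for $\cY$.

Item i) is the central limit theorem for independent variables.

For ii), Fatou's lemma gives $\EE|Q_t(f)-Q_s(f)|^2\lesssim(t-s)^{3/2}\|\nabla f\|_0^2$, so $Q(f)$ has zero quadratic variation. For smooth $\phi$, the functional $\cQ_{s,t}(\cdot,\phi;f)$ is continuous on $\DD([0,T],\HH_{-k})$. The second moments of $\cY^n_r(\sT_{-u}(\iota_{\ell/n}\pm\phi))$ are Riemann sums, which tend to $\tau^2\|\iota_\eps\pm\phi\|_0^2$ uniformly in $r$ and $u$. As in \eqref{eq:L1}, therefore,
\[
\limsup_{n\to\infty}\EE\big|\cQ_{s,t}(\cY^n,\iota_{\ell/n};f)-\cQ_{s,t}(\cY^n,\phi;f)\big|\lesssim\|\nabla f\|_0\,\|\iota_\eps-\phi\|_0\,\|\iota_\eps+\phi\|_0.
\]
Letting $\phi\to\iota_\eps$ in $L^2(\TT)$, we see that $\cQ_{s,t}(\cY^n,\iota_{\ell/n};f)$ converges in law to $\cQ_{s,t}(\cY,\iota_\eps;f)$, jointly with $Q^n$. Proposition~\ref{prop:Q}(b) and Fatou's lemma give \eqref{eq:energy}. In particular $Q$ and $M$ are adapted to $\cY$.

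For iii), $M(f)$ is a Brownian motion with the required variance by Proposition~\ref{prop:M}. It is a martingale in the filtration of $\cY$, because the martingales $M^n(f)$ are bounded in $L^2$.

For iv), Lemma~\ref{lem:rev} gives $\cY^n_{(T-t)-}(f)=\hat\cY^n_t(\sT_{c_nT}f)$, where $\hat\cY^n$ is the field of the chain with parameter $-\alpha$. Along a further subsequence, $c_nT$ converges in $\TT$ and $\hat\cY^n$ converges to a process satisfying i)--iii) with $B=-\alpha b^2$. These properties are invariant under translations of $\TT$, so $(\cY_{T-t})_{t\le T}$ has them too.
\end{proof}

\section{The limit of the martingales}\label{sec:mart}

We use the following form of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. \emph{Let $L^n$ be square-integrable $\RR^d$-valued martingales started at $0$, whose predictable covariation matrices $\Gamma^n_t$ are continuous in $t$. Suppose that for every $t$ we have $\EE\sup_{s\le t}|L^n_s-L^n_{s-}|^2\to0$ and $\Gamma^n_t\to t\Gamma$ in probability, with $\Gamma$ deterministic. Then $L^n$ converges in law to a Brownian motion with covariance matrix $\Gamma$.}

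\begin{proof}[Proof of Proposition \ref{prop:M}]
Take two of the martingales, with test functions $f,g$ and data $(p,\psi)$, $(p',\psi')$. Their predictable covariation is
\[
\gamma n^{a-2}\int_0^t\frac1n\sum_x\psi_x\psi'_x\,(p_{x+1}-p_x)(p'_{x+1}-p'_x)\,ds.
\]
Terms on disjoint bonds are independent under $\mu$, so by \eqref{eq:CS} its variance is $\mathcal O(1/n)$. If the two modes differ, its mean is $0$ by \eqref{eq:orth}. If they coincide, its mean tends to $2\nu\langle p_0^2\rangle t\langle\nabla f,\nabla g\rangle_0$. The same formula, with \eqref{eq:psi} and Doob's inequality, gives the moment bound. For the jumps,
\[
\EE\sum_{s\le t}|M^n_s(f)-M^n_{s-}(f)|^4\lesssim t\,n^{a+1}\,n^{-6}\,\|\nabla f\|_\infty^4\longrightarrow0.
\]
So the martingales converge jointly, as stated. The initial values converge by the central limit theorem for independent variables and \eqref{eq:orth}.

It remains to prove that these two limits are independent. Let $\Phi$ be a continuous function of the initial values with $1\le\Phi\le2$, and replace $\PP$ by $\Phi\,\PP/\EE\Phi$. The density is at most $2$ and is known at time $0$, so all the hypotheses of the martingale central limit theorem still hold, with the same $\Gamma$. Thus $\EE[\Phi\,\Psi(M^n)]/\EE\Phi\to\EE\Psi(M)$ for every bounded continuous function $\Psi$ of the martingales. This is the required independence.
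\end{proof}

\section{The quadratic term}\label{sec:quad}

\begin{lemma}\label{lem:odd}
Let $g_y(s,\eta)$, $y\in\TT_n$, be measurable functions such that $g_y(s,\eta^{y,y+1})=-g_y(s,\eta)$, and put $V=\int_0^t\sum_y\langle g_y(s,\cdot)^2\rangle\,ds$. If $V<\infty$, then
\[
\EE\sup_{r\le t}\Big|\int_0^r\sum_yg_y(s,\eta(s))\,ds\Big|^2\le\frac{9V}{\gamma n^a}.
\]
\end{lemma}

\begin{proof}
At each ring of $N^y$ we have $g_y(s,\eta(s-))+g_y(s,\eta(s))=0$. Since $d\tilde N^y_s=dN^y_s-\gamma n^ads$, it follows that
\[
-2\gamma n^a\int_0^r\sum_yg_y(s,\eta(s))\,ds=\sum_y\int_0^rg_y(s,\eta(s-))\,d\tilde N^y_s+\sum_y\int_0^rg_y(s,\eta(s))\,d\tilde N^y_s.
\]
The first sum is a martingale $I_r$. The clocks are independent, so $\EE I_t^2=\gamma n^aV$. By Lemma~\ref{lem:rev}, the second sum is $\hat I_t-\hat I_{(t-r)-}$, where $\hat I$ is the martingale built in the same way from $g_y(t-s,\cdot)$ and the reversed chain. Thus $\EE\hat I_t^2=\gamma n^aV$ too. By Doob's inequality, the supremum of the absolute value of the right-hand side has $L^2$ norm at most $(2+4)\sqrt{\gamma n^aV}$.
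\end{proof}

This allows us to move the two factors of $w_x$ along the lattice.

\begin{lemma}\label{lem:move}
For integers $0\le i<j<n$ and weights $\psi$ satisfying \eqref{eq:psi},
\[
\EE\sup_{r\le t}\Big|\int_0^r\sum_x\psi_x\,(\bx_{x+i}\bx_{x+j}-w_x)\,ds\Big|^2\lesssim(i+j-1)\,n^{1-a}\,t\,\|\nabla f\|_0^2.
\]
\end{lemma}

\begin{proof}
Write $\bx_{x+i}\bx_{x+j}-w_x=\bx_x(\xi_{x+j}-\xi_{x+1})+\bx_{x+j}(\xi_{x+i}-\xi_x)$ and telescope both differences. The integrand becomes $\sum_yg_y$, where
\[
g_y=(\xi_{y+1}-\xi_y)\Big(\sum_{l=1}^{j-1}\psi_{y-l}\,\bx_{y-l}+\sum_{l=0}^{i-1}\psi_{y-l}\,\bx_{y-l+j}\Big).
\]
Neither inner sum involves $\xi_y$ or $\xi_{y+1}$, so $g_y$ changes sign under the exchange at $y$. Each inner sum has independent centered terms. Hence $\sum_y\langle g_y^2\rangle\le4\tau^4(i+j-1)\sum_x\psi_x^2$, and Lemma~\ref{lem:odd} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
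Put $h=t-s$. By stationarity, \eqref{eq:CS} and Lemma~\ref{lem:move} hold on $[s,t]$, with $h$ as the length of the interval.

(a) For $1\le\ell<n$, write
\[
\sum_x\psi_xw_x=\frac1\ell\sum_{j=1}^\ell\sum_x\psi_x(w_x-\bx_x\bx_{x+j})+\frac1\ell\sum_{j=1}^\ell\sum_x\psi_x\bx_x\bx_{x+j}.
\]
The first term is handled by Lemma~\ref{lem:move} with $i=0$ and by convexity. In the second, products over different pairs of sites are orthogonal in $L^2(\mu)$ and each pair occurs at most twice. Its second moment is therefore at most $2\tau^4\ell^{-1}\sum_x\psi_x^2$. With \eqref{eq:CS} and \eqref{eq:psi} we get
\[
\EE\sup_{s\le r\le t}|Q^n_r(f)-Q^n_s(f)|^2\lesssim n^{2a-2\kappa-2}\Big(\frac{\ell-1}{n^a}+\frac h\ell\Big)h\,\|\nabla f\|_0^2.
\]
Choose $\ell=\big\lceil\frac12\sqrt{n^ah/T}\,\big\rceil$, which is less than $n$. The bracket is then $\lesssim n^{-a/2}h^{1/2}$, and (a) follows.

(b) If $u-c_nr\in[\frac xn,\frac{x+1}n)$, then $\cY^n_r(\sT_{-u}\iota_{\ell/n})=\sqrt n\,\ell^{-1}\sum_{i=1}^\ell\bx_{x+i}(r)$. The integral of $\nabla f$ over this set of $u$ is $\psi_x(r)/n$. Since $a-\kappa=\frac32$, we have the exact identity
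\[
\cQ_{s,t}(\cY^n,\iota_{\ell/n};f)-\big(Q^n_t(f)-Q^n_s(f)\big)=\frac1{\ell^2}\sum_{i,j=1}^\ell\int_s^t\sum_x\psi_x\,(\bx_{x+i}\bx_{x+j}-w_x)\,dr.
\]
By Lemma~\ref{lem:move}, each integral with $i\ne j$ has $L^2$ norm $\lesssim\sqrt{\eps h}\,\|\nabla f\|_0$. For $i=j$ we may replace $\bx_{x+i}^2$ by $\bx_{x+i}^2-\tau^2$, because $\sum_x\psi_x=0$. By \eqref{eq:CS}, each of these $\ell$ integrals has $L^2$ norm $\lesssim\sqrt n\,\|\nabla f\|_0$. The right-hand side thus has $L^2$ norm $\lesssim(\sqrt{\eps h}+\sqrt n/\ell)\|\nabla f\|_0$, and $\sqrt n/\ell\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} R.~Ahmed, C.~Bernardin, P.~Gon\c calves and M.~Simon, A microscopic derivation of coupled SPDE's with a KPZ flavor, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), no.~2. Our references are to arXiv:1910.03996.

\bibitem{BDGS} C.~Bernardin, A.~Djurdjevac, P.~Gon\c calves and L.~Schnee, Derivation of stochastic Burgers on the line with a Dirichlet boundary condition at the origin, arXiv:2512.18497.

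\bibitem{BG} C.~Bernardin and P.~Gon\c calves, Anomalous fluctuations for a perturbed Hamiltonian system with exponential interactions, \emph{Comm. Math. Phys.} 325 (2014).

\bibitem{BS} C.~Bernardin and G.~Stoltz, Anomalous diffusion for a class of systems with two conserved quantities, \emph{Nonlinearity} 25 (2012).

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{CFKZ} Z.-Q.~Chen, P.~J.~Fitzsimmons, K.~Kuwae and T.-S.~Zhang, Stochastic calculus for symmetric Markov processes, \emph{Ann. Probab.} 36 (2008).

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FGS} T.~Franco, P.~Gon\c calves and M.~Simon, Crossover to the stochastic Burgers equation for the WASEP with a slow bond, \emph{Comm. Math. Phys.} 346 (2016).

\bibitem{GH} P.~Gon\c calves and K.~Hayashi, Derivation of anomalous behavior from interacting oscillators in the high-temperature regime, \emph{Comm. Math. Phys.} 403 (2023).

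\bibitem{GJ} P.~Gon\c calves and M.~Jara, Nonlinear fluctuations of weakly asymmetric interacting particle systems, \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem{GJS} P.~Gon\c calves, M.~Jara and M.~Simon, Second order Boltzmann--Gibbs principle for polynomial functions and applications, \emph{J. Stat. Phys.} 166 (2017).

\bibitem{GuJ} M.~Gubinelli and M.~Jara, Regularization by noise and stochastic Burgers equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).

\bibitem{GP} M.~Gubinelli and N.~Perkowski, Energy solutions of KPZ are unique, \emph{J. Amer. Math. Soc.} 31 (2018), 427--471.

\bibitem{JM} M.~Jara and G.~R.~Moreno Flores, Scaling of the Sasamoto--Spohn model in equilibrium, arXiv:1810.09875.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986).

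\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in Markov Processes}, Springer, 2012.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988).

\bibitem{SS} H.~Spohn and G.~Stoltz, Nonlinear fluctuating hydrodynamics in one dimension: the case of two conserved fields, \emph{J. Stat. Phys.} 160 (2015).

\end{thebibliography}

\end{document}
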